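\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\title{A short proof of the Chifan--Das theorem on central sequences of the hyperfinite factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\maketitle

\begin{abstract}
\noindent Answering a question of Popa from 1983, Chifan and Das proved the following: \emph{an irreducible inclusion $\N\subseteq\M$ of hyperfinite II$_1$ factors with $\M'\cap\M^\omega\subseteq\N^\omega$ satisfies $\N=\M$.} We give an elementary proof, by averaging the projection onto $L^2(\N)$ over a tail of the infinite tensor product $\M$. It uses no intertwining theory, no index theory and no central freedom lemma.
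\end{abstract}

\section{Introduction}

The hyperfinite II$_1$ factor has many central sequences, as Murray and von Neumann observed when they introduced property $\Gamma$ \cite{MvN43}. For a II$_1$ factor $\M$ and a free ultrafilter $\omega$ on $\mathbb N$, such sequences form the algebra $\M'\cap\M^\omega$, a basic tool in the work of McDuff \cite{MD69} and Connes \cite{Co76}. While studying maximal injective subalgebras, Popa asked whether the central sequences of the hyperfinite factor can all be taken inside a proper irreducible subfactor \cite[Section 4.5, Problem 2]{Po83}.

\vskip 0.04in
\noindent Chifan and Das showed that they cannot \cite{CD18}. Given an irreducible $\N\subseteq\M$ with $\M'\cap\M^\omega\subseteq\N^\omega$, they first apply Popa's intertwining theorem \cite{Po06} to embed a corner of $\M$ into $\N$. Next they deduce that $[\M:\N]<\infty$. Finally they compare the indices of two inclusions of central sequence algebras, using Pimsner--Popa theory \cite{PP86}, and conclude by Ocneanu's central freedom lemma. The first step can also be obtained from \cite{IS19}, as noted in \cite[Section 3]{Ha20}, and a direct argument for the second appears in \cite[Section 2]{BMO20}. These alternatives still leave the finite index case to be treated.

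\vskip 0.04in
\noindent In this note a single averaging replaces all three steps (Theorem \ref{main}). Write $\M$ as an infinite tensor product of matrix algebras, and average the projection $e$ of $L^2(\M)$ onto $L^2(\N)$ over the unitaries of a distant tail. The key observation is that irreducibility forces the average to be \emph{an element $a$ of $\M$ itself} (Lemma \ref{key}). The tail almost lies in $\N$, so averaging hardly changes the relations $e1=1$ and $ey=0$ for a given $y\in\M$ orthogonal to $\N$. Thus $a\approx1$ and $ay\approx0$, which forces $y=0$.

\vskip 0.04in
\noindent The tools are classical. Averaging $e$ over an algebra that almost lies in $\N$ is Christensen's idea \cite{Ch79}, and it also underlies Popa's intertwining theorem. Averaging along an increasing sequence of matrix algebras goes back to Schwartz \cite{Sc63}. Choosing one unitary from each tail to form a central sequence is standard, and is done in \cite{CD18} as well. Lemma \ref{key} is a matrix amplification of the familiar identity $\M'\cap\langle\M,e\rangle=J(\N'\cap\M)J$ for the basic construction \cite{Jo83}. No result from these papers is needed below.

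\section{Proof of the Main Result}

\noindent{\large\bf Notation and standard facts}. Let $\M$ be the hyperfinite II$_1$ factor, with trace $\tau$ and norm $\|x\|_2=\tau(x^*x)^{1/2}$. By \cite{MvN43} we may write $\M=\overline{\bigotimes}_{k\geq1}M_2(\mathbb C)$. Let $\M_n$ be the matrix algebra formed by the first $n$ tensor factors, and let $\Q_n$ be the von Neumann algebra generated by the remaining ones. Then $\M_n$ and $\Q_n$ commute and generate $\M$. Moreover, $\Q_n$ is generated by the increasing sequence of matrix algebras $\Q_n\cap\M_m$, $m>n$.

\vskip 0.04in
\noindent We view $\M$ both as a subspace of $L^2(\M)$ and as an algebra of operators on $L^2(\M)$, acting by left multiplication. Right multiplication by $b\in\M$ is denoted by $\rho(b)$. We use the commutation theorem: \emph{the bounded operators on $L^2(\M)$ that commute with $\M$ are exactly the $\rho(b)$, $b\in\M$} \cite[Chapter V]{Ta79}. For a von Neumann subalgebra $\N\subseteq\M$, let $E:\M\to\N$ be the trace preserving conditional expectation. It is $\N$-bimodular and extends to the orthogonal projection $e$ onto $L^2(\N)$. In particular, $e$ commutes with $\rho(\N)$.

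\begin{lem}\label{key}
Suppose that $\N'\cap\M=\mathbb C$. If $T\in B(L^2(\M))$ commutes with $\Q_n$ and with $\rho(\N)$, then $T\in\M_n$.
\end{lem}

\begin{proof}
Let $(f_{ij})$ be matrix units for $\M_n$ and put $T_{ij}=\sum_k f_{ki}Tf_{jk}$. Then
\[
T=\sum_{i,j}f_{ij}T_{ij}\qquad\text{and}\qquad f_{rs}T_{ij}=f_{ri}Tf_{js}=T_{ij}f_{rs}.
\]
So $T_{ij}$ commutes with $\M_n$. It also commutes with $\Q_n$ and $\rho(\N)$, because $T$ and the matrix units do. Hence $T_{ij}$ commutes with $\M$, so $T_{ij}=\rho(b_{ij})$ for some $b_{ij}\in\M$, and commutation with $\rho(\N)$ gives $b_{ij}\in\N'\cap\M=\mathbb C$. Thus $T$ is a linear combination of the $f_{ij}$.
\end{proof}

\begin{thm}[Chifan--Das]\label{main}
Let $\N\subseteq\M$ be hyperfinite II$_1$ factors with $\N'\cap\M=\mathbb C$, and let $\omega$ be a free ultrafilter on $\mathbb N$. If $\M'\cap\M^\omega\subseteq\N^\omega$, then $\N=\M$.
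\end{thm}

\begin{proof}
Put $\delta_n=\sup\{\|u-E(u)\|_2: u\in\U(\Q_n)\}$ and choose $u_n\in\U(\Q_n)$ with $\|u_n-E(u_n)\|_2\geq\delta_n/2$. The unitary $(u_n)_n\in\M^\omega$ commutes with every $\M_k$, hence with $\M$, so it lies in $\N^\omega$. Since $E(u_n)$ is the point of $\N$ nearest to $u_n$ in $\|\cdot\|_2$, we get $\lim_{n\to\omega}\delta_n=0$.

\vskip 0.04in
\noindent Fix $n$, and fix $y\in\M$ with $E(y)=0$. For $u\in\U(\Q_n)$, the operator $S=u^*eu$ commutes with $\rho(\N)$ and satisfies
\begin{equation}\label{est}
\|S(1)-1\|_2\leq\delta_n,\qquad \|S(y)\|_2\leq\delta_n\|y\|.
\end{equation}
Indeed, $S(1)-1=u^*(E(u)-u)$ and $S(y)=u^*E(uy)=u^*E\big((u-E(u))y\big)$.

\vskip 0.04in
\noindent Let $T$ be a weak operator cluster point, as $m\to\infty$, of the contractions
\[
T_m=\int_{\U(\Q_n\cap\M_m)}u^*eu\,du\qquad(m>n),
\]
where $du$ is the Haar probability measure. The inequalities \eqref{est} and commutation with $\rho(\N)$ are preserved by averages and weak limits, so they hold for $T$. By invariance of Haar measure, $T_m$ commutes with $\Q_n\cap\M_k$ whenever $m\geq k>n$. Hence $T$ commutes with $\Q_n$. By Lemma \ref{key}, $T$ is left multiplication by some $a\in\M_n$, and \eqref{est} becomes $\|a-1\|_2\leq\delta_n$ and $\|ay\|_2\leq\delta_n\|y\|$. Therefore
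\begin{equation}\label{end}
\|y\|_2\leq\|(1-a)y\|_2+\|ay\|_2\leq2\delta_n\|y\|.
\end{equation}
Letting $n\to\omega$ gives $y=0$. Taking $y=x-E(x)$ shows that every $x\in\M$ lies in $\N$.
\end{proof}

\begin{remark}
\normalfont The same argument shows that \emph{any} unital von Neumann subalgebra $\N\subseteq\M$ with $\M'\cap\M^\omega\subseteq\N^\omega$ equals its relative bicommutant $\mathcal P=(\N'\cap\M)'\cap\M$. Indeed, without irreducibility the proof of Lemma \ref{key} still gives $T=\sum_{i,j}f_{ij}\rho(b_{ij})$ with $b_{ij}\in\N'\cap\M$. Hence $T(y)=ay$ for all $y\in\mathcal P$, where $a=\sum_{i,j}f_{ij}b_{ij}=T(1)$. So \eqref{end} holds for every $y\in\mathcal P$ with $E(y)=0$, and $\mathcal P=\N$.
\end{remark}

\end{document}
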